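\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{imain}{Theorem}
\renewcommand{\theimain}{\Roman{imain}}
\newtheorem*{bis}{Theorem I\textsuperscript{bis}}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HHI}{\mathbf{H}^{\infty}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Mob}{\mathrm{M\ddot ob}}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\ro}{\varrho}
\newcommand{\la}{\lambda}
\newcommand{\vide}{\varnothing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
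\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title[Representations of the M\"obius group]{All self-representations of the M\"obius group, and its representations on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Monod and Py classified the irreducible self-representations of the infinite-dimensional M\"obius group. We classify all self-representations, irreducible or not, and decompose the composition of two irreducible ones. We also discard the Minkowski form and classify all completely irreducible representations on Hilbert spaces. The latter result holds for $\OO(p,\infty)$, $\UU(p,\infty)$ and $\mathbf{Sp}(p,\infty)$ in every finite rank $p$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Context}
Let $E$ be a separable real Hilbert space of infinite dimension. Its M\"obius group $\Mob(E)$ is the isometry group of the Lobachevsky space $\HHI$, and acts linearly on a Minkowski space. Monod and Py~\cite{MP} proved that its irreducible self-representations form a single family $\ro_t$, $0<t\leq1$. The representation $\ro_t$ has an orbit on which the hyperbolic cosine of the distance is raised to the power $t$.

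Several relatives of this theorem are now known. The complex hyperbolic analogue was begun by Monod~\cite{Monod} and completed by Wang and Yang~\cite{WY}. Duchesne~\cite{Duc19} showed that no exotic family exists in higher rank. Belton, Guillot, Khare and Putinar~\cite{BGKP} determined the functions that preserve Lorentz--Gram matrices entrywise, which amounts to describing the radial kernels of hyperbolic type on $\HHI$. For the Euclidean counterpart see Faraut and Harzallah~\cite{FH}. Earlier, Olshanski~\cite{Ols} had classified the irreducible unitary representations.

These results concern irreducible or cyclic objects, and they all rely on an invariant form which is definite or of finite index. We address three questions.
\begin{itemize}
\item What are the irreducible representations of $\Mob(E)$ on Hilbert spaces when no form is assumed to be invariant?
\item What are the self-representations when irreducibility is not assumed?
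\item Is $\ro_t\circ\ro_s$ irreducible? This was asked in~\cite[\S1.3]{MP}.
\end{itemize}

\subsection{Formal statements}
Write the Minkowski space as $\R\oplus H$. Let $K=\OO(H)$ be the stabiliser of the base-point $o=1\oplus0$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in $\Mob(E)$, set
$$a(g)=a=\cosh\dist(go,o),\qquad \delta(g)=d-ca\inv b.$$
The operator $\delta(g)$ is a contraction of $H$. Given a partition $\la$ of $k=|\la|$ with $\ell(\la)$ rows, let $H_\la\se H^{\otimes k}$ be the corresponding Schur module, complexified when the context requires it. For an operator $D$ on $H$, let $\la(D)$ be the restriction of $D^{\otimes k}$ to $H_\la$.

Consider a representation $\pi$ by bounded operators on a complex Hilbert space. It is \emph{irreducible} if it has no non-trivial closed invariant subspace. It is \emph{completely irreducible} if the span of its image is weakly dense in the algebra of all bounded operators. The two notions agree for unitary representations, and also when some irreducible representation of $K$ occurs with finite multiplicity (Lemma~\ref{lem:complete}). Two representations are \emph{Naimark equivalent} if they are intertwined by a closed injective operator with dense domain and dense range. The \emph{compression} of $\pi$ to a $K$-isotypic component is $Q\pi(\cdot)Q$, where $Q$ is the $K$-equivariant projection onto it.

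\begin{imain}\label{thm:irr}
For every partition $\la$ and every $t\in\C$, the group $\Mob(E)$ has a completely irreducible representation $\pi_{\la,t}$ which contains $H_\la$ exactly once, with compression
$$g\longmapsto a(g)^t\,\la(\delta(g)).$$
Every completely irreducible representation of $\Mob(E)$ on a separable Hilbert space is Naimark equivalent to exactly one $\pi_{\la,t}$.
\end{imain}

The representations of Monod and Py are those with $\la=\vide$ and $0<t\leq1$. The theorem has a version in every rank. Let $\F$ be $\R$, $\C$ or the quaternions, and let $\UU(p,\infty;\F)$ be the group preserving the standard form of index $p$ on $\F^p\oplus H$. The block $a(g)$ now lies in $\GL_p(\F)$, and $K$ is the unitary group of $H$ over $\F$.

\begin{bis}
The Naimark equivalence classes of completely irreducible continuous representations of $\UU(p,\infty;\F)$ on Hilbert spaces are in bijection with the pairs $(\sigma,\la)$. Here $\sigma$ is a class of irreducible continuous finite-dimensional complex representations of $\GL_p(\F)$, and $\la$ is a class of irreducible continuous unitary representations of $K$.

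In the representation attached to $(\sigma,\la)$, the compression to the $\la$-isotypic component is $g\mapsto\sigma(a(g))\otimes\la(\delta(g))$.
\end{bis}

We now return to $\Mob(E)$ and drop irreducibility. A \emph{Pontryagin space of index $q$} will mean a real space $\R^q\oplus H'$, where $H'$ is a separable Hilbert space, with a form $[\cdot,\cdot]$ equal to the scalar product on $\R^q$ and to its opposite on $H'$. Minkowski spaces are the case $q=1$.

A \emph{datum of index $q$} assigns to each partition $\la$ a Pontryagin space $L_\la$, possibly zero, and a self-adjoint operator $T_\la$ on it, possibly unbounded, subject to two conditions.
\begin{enumerate}[(a)]
\item The space $L_\vide$ has index $q$, and every $m$ in the domain of $T=T_\vide$ satisfies
$$[Tm,m]\geq0\qquad\text{and}\qquad[Tm,Tm]\leq[Tm,m].$$
\item For $\la\neq\vide$, the space $L_\la$ has index $0$ and the spectrum of $T_\la$ lies in $(-\infty,-\ell(\la)]$.
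\end{enumerate}

\begin{imain}\label{thm:all}
The representations of $\Mob(E)$ by isometries of Pontryagin spaces of index $q$ are in bijection with the data of index $q$, both taken up to isometric isomorphism. The representation $\pi$ attached to a datum is an orthogonal sum over all partitions $\la$. The summand indexed by $\la$ is generated by a copy of $L_\la\otimes H_\la$, on which
\begin{equation}\label{eq:datum}
[\pi(g)x,y]=\big[\big(a(g)^{T_\la}\otimes\la(\delta(g))\big)x,\,y\big].
\end{equation}
In particular, the data of index one classify up to conjugacy all actions of $\Mob(E)$ on separable real hyperbolic spaces, and hence all its self-representations.
\end{imain}

If $L_\vide=\R$ is positive and $T$ is a number $t$, condition~(a) reads $0\leq t\leq1$ and we find $\ro_t$. Thus the parameter of Monod and Py is replaced by an operator satisfying the same two inequalities.

For $\la\neq\vide$ and real $\tau\leq-\ell(\la)$, let $\omega_{\la,\tau}$ be the orthogonal representation whose datum consists of a line $L_\la$ with $T_\la=\tau$. The question of Monod and Py has the following answer.

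\begin{imain}\label{thm:comp}
Let $m_\la$ be the multiplicity of $H_\la$ in the symmetric algebra of $\bigoplus_{j\geq2}\Sym^jH$. For all $0<s,t<1$,
$$\ro_t\circ\ro_s\ \cong\ \ro_{st}\ \oplus\ \bigoplus_{\la\neq\vide}m_\la\,\omega_{\la,\,st-|\la|}.$$
In particular, $\ro_t\circ\ro_s$ is reducible, and its conjugacy class depends only on the product $st$.
\end{imain}

\subsection{Further considerations}
Theorems~\ref{thm:irr} and~\ref{thm:all} do not assume continuity, thanks to the next statement. Monod and Py proved it for irreducible self-representations, and Duchesne~\cite{Duc23} for homomorphisms to separable topological groups. Our target is not a topological group for pointwise convergence.

\begin{imain}\label{thm:auto}
Every representation of $\Mob(E)$ by bounded operators on a separable Hilbert space has continuous orbit maps.
\end{imain}

One would like to delete the word ``completely'' from Theorem~\ref{thm:irr}. There is a precise obstruction, modelled on Soergel's example for $\mathbf{SL}_2(\R)$ on Banach spaces~\cite{Soergel}.

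\begin{imain}\label{thm:isp}
Theorem~\ref{thm:irr} covers all irreducible representations on separable Hilbert spaces if and only if every bounded operator on an infinite-dimensional complex Hilbert space has a non-trivial closed invariant subspace.
\end{imain}

The invariant subspace problem has recently been answered in the negative by Claude (Anthropic); see the preprints~\cite{Tao,Badea}. By that result, which we use nowhere else, the word cannot be deleted. We do not classify the representations that have neither irreducibility nor an invariant form of finite index. By Proposition~\ref{prop:RT}, that problem contains the classification of all bounded operators up to similarity.

Our method is to extend a representation to a semigroup of weak limits. For unitary representations this is due to Olshanski~\cite{Ols}, and we observe that only the subgroup $K$ needs to be unitary. The main step is then Proposition~\ref{prop:lowest}, which computes the lowest $K$-isotypic component without any positivity. The Gaussian integral that we use for existence is familiar from the theory of highest weight representations, see e.g.~\cite{KV}. The numbers $m_\la$ also occur as stable plethysm coefficients~\cite{Manivel}.

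\section{Notation and preliminaries}\label{sec:prelim}
\subsection{The groups}
Let $H$ be a Hilbert space over $\F$ with orthonormal basis $e_1,e_2,\ldots$, and let $p\geq1$. Endow $W=\F^p\oplus H$ with the form
$$B(x\oplus h,x'\oplus h')=\langle x,x'\rangle-\langle h,h'\rangle.$$
The group $G=\UU(p,\infty;\F)$ of bounded invertible operators preserving $B$ carries the topology of pointwise convergence. We identify $\kappa\in K$ with $\diag(1,\kappa)$. Let $W_n$ be spanned by $\F^p$ and $e_1,\ldots,e_n$. We write $G_n$ for the pointwise stabiliser of $W_n^\perp$, $K(n)$ for that of $W_n$, and $K_n=K\cap G_n$.

For a real diagonal $p\times p$ matrix $u$, let $h_u\in G_p$ act on $W_p=\F^p\oplus\F^p$ by $\left(\begin{smallmatrix}\cosh u&\sinh u\\ \sinh u&\cosh u\end{smallmatrix}\right)$. By the Cartan decomposition, every $g\in G$ has the form $\kappa h_u\kappa'$ with $\kappa,\kappa'\in\UU(p;\F)\times K$. It follows that $\|g\|\leq2\|a(g)\|$.

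We use the notation $a(A)$ and $\delta(A)=d-ca\inv b$ for any operator $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a$ invertible. If $A$ is invertible, then $\delta(A)\inv$ is the lower right block of $A\inv$. For $g\in G$ this gives $\delta(g)=(d^*)\inv$, which is a contraction.

The M\"obius group is the subgroup of $\OO(1,\infty)$ defined by $a>0$. Sections~\ref{sec:prelim} and~\ref{sec:semi} apply to it as well, with the condition $a>0$ added throughout. Each of its elements is uniquely a product $g_z\kappa$, where $\kappa\in K$, $z\in H$, $\|z\|<1$ and
$$g_z=\begin{pmatrix}a_z&a_zz^*\\a_zz&d_z\end{pmatrix},\qquad a_z=(1-\|z\|^2)^{-1/2},\quad d_z=(1-zz^*)^{-1/2}.$$
Note that $g_z\inv=g_{-z}$ and $d_zz=a_zz$.

\subsection{Restriction to the stabiliser}
Until Section~\ref{sec:self}, a representation $(\pi,V)$ is by bounded operators on a complex Hilbert space and has continuous orbit maps. Weak convergence of operators refers to the weak operator topology.

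\begin{lem}\label{lem:unit}
Every representation is bounded on norm-bounded subsets of $G$, and is unitary on $K$ for an equivalent scalar product.
\end{lem}

\begin{proof}
The function $\|\pi(\cdot)\|$ is lower semi-continuous on the Polish group $K$. By Baire's theorem it is bounded on a neighbourhood of the identity, hence on some $K(n)$. It is bounded on compact sets by the uniform boundedness principle. Since $K=K(n)K_{2n}K(n)$, it is bounded on $K$, and the Cartan decomposition gives the first claim. For the second, average the scalar product over $K_n$ and take a limit along a free ultrafilter. The result is invariant under $\bigcup_nK_n$, which is dense in $K$.
\end{proof}

We always use such a scalar product. We shall need the following theorem of Kirillov and Olshanski~\cite{Kir,Ols}, see also~\cite[\S3]{Neeb}.

\smallskip
\emph{Every continuous unitary representation of $K$ is a direct sum of irreducible ones. Each irreducible one $(\la,H_\la)$ is contained in $(H\otimes_\R\C)^{\otimes k}$ for some $k\geq0$. For $\F=\R$, the irreducible representations are the complexified Schur modules.}

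\smallskip
Every contraction $D$ of $H$ is a weak limit of elements of $K$. Thus $D^{\otimes k}$ preserves $H_\la$, and its restriction $\la(D)$ is the unique weakly continuous extension of $\la$. We have $\la(r)=r^k$ for $0<r\leq1$, and we call $k=|\la|$ the \emph{degree} of $\la$.

Any representation of $G$ now decomposes under $K$ as
$$V=\bigoplus_\la M_\la\otimes H_\la.$$
Let $V_j$ be the sum of the components of degree $j$, and $Q_j$ the projection onto it. The union of the spaces $V^{K(n)}$ of fixed vectors is dense in $V$.

\subsection{Pontryagin spaces}
We use two classical facts. The first can be found in~\cite[Ch.~IX]{Bognar}. The second follows from the existence of spectral functions~\cite{Langer}, applied to the complexification.
\begin{enumerate}[(P1)]
\item A bijection between dense subspaces of two Pontryagin spaces which is linear and preserves the forms extends to an isometric isomorphism.
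\item A self-adjoint operator on a Pontryagin space is an orthogonal direct sum of bounded self-adjoint operators. All the summands except possibly one act on spaces of index $0$.
\end{enumerate}

\subsection{A Gaussian integral}
Let $\gamma$ be the probability measure on complex $n\times\ell$ matrices with density proportional to $e^{-\tr\xi^*\xi}$.

\begin{lem}\label{lem:gauss}
Let $\la$ be a partition with at most $\min(n,\ell)$ rows, viewed as a polynomial representation of $\GL_n(\C)$. There is $c>0$ such that for every $n\times n$ matrix $X$ with $\|X\|<1$,
$$\int\la(\xi\xi^*)\,e^{\tr\xi^*X\xi}\,d\gamma(\xi)=c\,\det(1-X)^{-\ell}\,\la\big((1-X)\inv\big).$$
\end{lem}

\begin{proof}
For $X=0$ the integral is a scalar $c$ by Schur's lemma. We have $c>0$ because $\la(\xi\xi^*)$ is non-negative, and non-zero when $\xi$ has full rank. For Hermitian $X$, substitute $\xi=(1-X)^{-1/2}\xi'$. The general case follows since both sides are holomorphic in $X$.
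\end{proof}

\section{The semigroup and the lowest part}\label{sec:semi}
\subsection{Passing to weak limits}
Let $\Gamma$ be the semigroup of bounded operators $A$ on $W$ such that $B(Ax,Ax)\geq B(x,x)$ for all $x$. It is weakly closed. The block $a(A)$ lies in
$$\Gamma_0=\{a\in\GL_p(\F):a^*a\geq1\}.$$
Moreover $\diag(a,D)\in\Gamma$ whenever $a\in\Gamma_0$ and $\|D\|\leq1$.

\begin{prop}\label{prop:ext}
Every element of $\Gamma$ is a weak limit of a bounded sequence in $G$. Every representation of $G$ extends uniquely to a map on $\Gamma$ which is weakly continuous on bounded sets. This extension is multiplicative, and is bounded on bounded sets.
\end{prop}

\begin{proof}
Let $A_n$ be the compression of $A\in\Gamma$ to $W_n$, and put $m=2n+p$. The form $B(A_nx,A_nx)-B(x,x)$ on $W_n$ is non-negative. It can therefore be written $\|Lx\|^2$ for a linear map $L\colon W_n\to W_m\cap W_n^\perp$. The map $A_n+L$ preserves $B$, so by Witt's theorem it extends to an element $g^{(n)}\in G_m$. This element has compression $A_n$ and norm at most $2\|a(A)\|$. Hence $g^{(n)}\to A$ weakly.

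Suppose that $g,g'\in G$ have the same compression to $W_n$. Then the $W_n^\perp$-components of $gx$ and $g'x$ have the same norm for all $x\in W_n$. So there is $\kappa\in K(n)$ such that $\kappa g$ and $g'$ agree on $W_n$, and $g'\in K(n)gK(n)$.

For $v,w\in V^{K(n)}$ we can thus write $\langle\pi(g)v,w\rangle=f(g_n)$, where $g_n$ is the compression of $g$. The compression maps the compact set $\{g\in G_m:\|a(g)\|\leq R\}$ onto $\{A_n:A\in\Gamma,\ \|a(A)\|\leq R\}$. It is a quotient map, and so $f$ is continuous on the latter set. We define $\langle\pi(A)v,w\rangle=f(A_n)$. By Lemma~\ref{lem:unit} and density, this defines operators $\pi(A)$ with the stated boundedness and continuity. Finally, multiplication is separately weakly continuous. Hence $\pi(AA')=\pi(A)\pi(A')$ follows by approximating first $A'$ and then $A$.
\end{proof}

By uniqueness, the extension is compatible with direct sums, tensor products and subquotients. Closed $G$-invariant subspaces are invariant under $\Gamma$ and under the isotypic projections. Since $\diag(a,1)$ commutes with $K$, there are weakly continuous representations $\sigma_\la$ of $\Gamma_0$ on $M_\la$ such that
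$$\pi(\diag(a,D))=\bigoplus_\la\sigma_\la(a)\otimes\la(D).$$
In particular, the elements $\theta_r=\diag(1,r)$ with $0\leq r\leq1$ act by $\pi(\theta_r)=\sum_jr^jQ_j$.

\subsection{The lowest degree}
The operator $\delta(A)$ depends weakly continuously on $A$ in bounded subsets of $\Gamma$, because $p$ is finite. It is therefore a contraction for all $A\in\Gamma$.

\begin{prop}\label{prop:lowest}
Suppose that $V_j=0$ for all $j<k$. Then for all $A\in\Gamma$,
$$Q_k\,\pi(A)\,Q_k=\pi\big(\diag(a(A),\delta(A))\big)\,Q_k.$$
\end{prop}

\begin{proof}
Write $n^-(y)=\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$ and $n^+(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. Then $A=n^-(y)\,\Delta\,n^+(x)$ with $\Delta=\diag(a,\delta(A))$, $y=ca\inv$ and $x=a\inv b$. The unipotent factors need not lie in $\Gamma$. However, $S=\diag(s,s\inv)$ is in the norm interior of $\Gamma$ for every $s>1$. Let $S'$ be a second element of this form. We have
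$$S\,\theta_r\,A\,\theta_{r'}\,S'=\big(S\,n^-(ry)\big)\,\Delta\,\theta_r\,\theta_{r'}\,\big(n^+(r'x)\,S'\big),$$
and for small $r,r'>0$ both bracketed factors belong to $\Gamma$.

Apply $\pi$ and divide by $(rr')^k$. The hypothesis implies that $r^{-k}\pi(\theta_r)\to Q_k$ in norm as $r\to0$. Letting first $r$ and then $r'$ tend to zero, we obtain
$$\pi(S)\,Q_k\pi(A)Q_k\,\pi(S')=\pi(S)\,\pi(\Delta)Q_k\,\pi(S').$$
It remains to let $S$, and then $S'$, tend to the identity.
\end{proof}

\subsection{Irreducibility and equivalence}
\begin{lem}\label{lem:complete}
An irreducible representation with $0<\dim M_\mu<\infty$ for some $\mu$ is completely irreducible.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the weakly closed span of $\pi(G)$. It contains the von Neumann algebra generated by $\pi(K)$. Hence it contains the projection $e$ onto $M_\mu\otimes\eta$, for any non-zero $\eta\in H_\mu$. The algebra $e\mathcal Ae$ acts irreducibly on the finite-dimensional space $eV$. By Burnside's theorem it contains a rank one operator $\langle\cdot,w\rangle v$. Since $\mathcal Av$ and $\mathcal A^*w$ are dense, $\mathcal A$ contains all rank one operators.
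\end{proof}

We say that $\pi$ has \emph{lowest part} $(\sigma,\la)$ if $V_j=0$ for $j<|\la|$, if $V_{|\la|}=M_\la\otimes H_\la\neq0$, and if $\sigma_\la=\sigma$. By Proposition~\ref{prop:lowest}, the compression to this component is then $\sigma(a(g))\otimes\la(\delta(g))$.

\begin{prop}\label{prop:irr}
\begin{enumerate}[(i)]
\item Every irreducible representation has a lowest part $(\sigma,\la)$, and $\sigma$ is irreducible.
\item Suppose that $V_j=0$ for $j<|\la|$. Let $M\se M_\la$ be a non-zero closed subspace on which $\sigma_\la$ restricts to an irreducible representation $\sigma$. Then $\pi$ has an irreducible subquotient with lowest part $(\sigma,\la)$.
\item Let $\pi,\pi'$ be irreducible with lowest parts $(\sigma,\la)$ and $(\sigma',\la')$, where $\sigma$ is finite-dimensional. Then $\pi$ and $\pi'$ are Naimark equivalent if and only if $\la=\la'$ and $\sigma\cong\sigma'$.
\end{enumerate}
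\end{prop}

\begin{proof}
Let $k$ be the least degree that occurs in $V$ and let $|\la|=k$. Let $M\se M_\la$ be non-zero, closed and $\sigma_\la$-invariant. Put $U=M\otimes H_\la$ and let $V'$ be the closed span of $\pi(G)U$. Proposition~\ref{prop:lowest} gives $Q_kV'=U$. This proves~(i).

For~(ii), let $V''=\{x\in V':Q_k\pi(G)x=0\}$. This closed invariant subspace meets $V_k$ trivially, so $V'/V''$ has lowest part $(\sigma,\la)$. Let $Y\se V'$ be a closed invariant subspace strictly containing $V''$. Then $Q_kY=Y\cap U$ is non-zero and invariant under $K$ and $\Gamma_0$. It is therefore all of $U$, and $Y=V'$.

For~(iii), suppose first that the lowest parts are isomorphic, and identify both with $U$. Let $Y\se V\oplus V'$ be the closed invariant subspace generated by the diagonal of $U\oplus U$, where $V'$ now denotes the space of $\pi'$. By Proposition~\ref{prop:lowest}, every $(x,x')\in Y$ satisfies $Q_k\pi(g)x=Q_k\pi'(g)x'$ for all $g$. By irreducibility, $Q_k\pi(G)x=0$ forces $x=0$, and likewise for $x'$. So $Y$ is the graph of a closed injective operator. Its domain and range are non-zero and invariant, hence dense.

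Conversely, the graph of a Naimark equivalence is invariant under $\Gamma$ and the isotypic projections. Hence the same irreducible representations of $K$ occur on both sides, and $\la=\la'$. The $\la$-component of the graph gives an injective intertwiner from $\sigma$ to $\sigma'$ with dense domain and range. As $\sigma$ is finite-dimensional, this is an isomorphism.
\end{proof}

\section{Irreducible representations}
\subsection{Complex powers of the determinant}
Write $\det_\R a$ for the determinant of $a\in\GL_p(\F)$ as a real linear map.

\begin{prop}\label{prop:RT}
Let $T$ be a bounded operator on a complex Hilbert space $M$. There is a representation $R_T$ of $G$ whose degree zero part is $M$, with $\Gamma_0$ acting on it by $|\det_\R a|^T$.
\end{prop}

\begin{proof}
The group $G$ lies in $\OO(p\dim_\R\F,\infty)$, and restriction is compatible with Proposition~\ref{prop:ext}. We may thus assume $\F=\R$. Let $\Omega$ be the set of linear maps $Z\colon\R^p\to H$ with $\|Z\|<1$, and put
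$$gZ=(c+dZ)(a+bZ)\inv,\qquad j(g,Z)=|\det(a+bZ)|,$$
$$N(Z,Z')=\det(1-Z^*Z')^{-p}.$$
This defines an action of $G$ on $\Omega$, and $j(gh,Z)=j(g,hZ)j(h,Z)$. Since $g$ preserves $B$,
\begin{equation}\label{eq:N}
N(gZ,gZ')=j(g,Z)^p\,j(g,Z')^p\,N(Z,Z').
\end{equation}

We apply Lemma~\ref{lem:gauss} twice with $n=p$ and $X=Z^*Z'$. For each $\xi$, the kernel $\exp\tr(\xi^*Z^*Z'\xi)$ is of positive type. Taking $\la$ trivial and $\ell=p$ shows that $N$ is of positive type. Next take $\la=\Lambda^{p-1}$ and $\ell=p-1$, and take traces. Since $\tr\Lambda^{p-1}(Y\inv)=\tr Y/\det Y$, we find that
\begin{equation}\label{eq:mult}
(p-\tr Z^*Z')\,N(Z,Z')\quad\text{is of positive type.}
\end{equation}

Let $(\varepsilon_Z)$ be a total family in a complex Hilbert space $\mathcal H$ with $\langle\varepsilon_Z,\varepsilon_{Z'}\rangle=N(Z,Z')$. By~\eqref{eq:mult}, the kernel $(p-Z_{il}Z'_{il})N(Z,Z')$ is of positive type for each matrix entry $Z_{il}$. This says that $\varepsilon_Z\mapsto Z_{il}\,\varepsilon_Z$ defines a bounded operator $X_{il}$ on $\mathcal H$. We claim that
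$$R_T(g)(\varepsilon_Z\otimes m)=\varepsilon_{gZ}\otimes j(g,Z)^Tm$$
defines a bounded operator on $\mathcal H\otimes M$.

By~\eqref{eq:N}, it is unitary if $T=-p$, and for any $T$ if $g\in\OO(p)\times K$. For $g=h_u$, the function $j(h_u,\cdot)$ is a polynomial in the entries $Z_{il}$ with $i,l\leq p$. The same polynomial in the $X_{il}$ is an operator $P_u$ which tends to the identity in norm as $u\to0$. For small $u$ we thus have
$$R_T(h_u)=R_{-p}(h_u)\,\exp\big(\log P_u\otimes(T+p)\big).$$
The defining formula is multiplicative in $g$. So the Cartan decomposition proves the claim, with a uniform bound on bounded subsets of $G$. The orbit maps are continuous on the total family $\varepsilon_Z\otimes m$, and therefore everywhere.

If $\kappa\in K$ tends weakly to $0$, then $\varepsilon_{\kappa Z}$ tends weakly to $\varepsilon_0$. Hence $Q_0(\varepsilon_Z\otimes m)=\varepsilon_0\otimes m$, and the degree zero part is $\varepsilon_0\otimes M$. The compression of $R_T(g)$ to it is $|\det a(g)|^T$. Every element of $\Gamma_0$ is of the form $a(g)$, so Proposition~\ref{prop:lowest} concludes the proof.
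\end{proof}

\subsection{Completion of the classification}
\begin{proof}[Proof of Theorem I\textsuperscript{bis}]
\emph{Existence.} Let $P=p\dim_\R\F$ and $W_\C=W\otimes_\R\C$. The degree zero part of $W_\C$ is $\C^P$. The representation $\Lambda^{P+1}W_\C$ vanishes in degree zero, and $\diag(a,D)$ acts on its degree one part by $(\det_\R a)D$. For $s\in\C$ and $m\geq 0$, consider
\begin{equation}\label{eq:tensor}
R_s\otimes W_\C^{\otimes m}\otimes\big(\Lambda^{P+1}W_\C\big)^{\otimes k}.
\end{equation}
It vanishes in degrees below $k$. In degree $k$, the element $\diag(a,D)$ acts by
$$|\det\nolimits_\R a|^s\,(\det\nolimits_\R a)^k\;a^{\otimes m}\otimes D^{\otimes k}.$$

Every irreducible finite-dimensional representation of $\GL_p(\F)$ is contained in $|\det_\R|^s\otimes(\C^P)^{\otimes m}$ for some $s$ and $m$. Indeed, on the subgroup $|\det_\R|=1$ its coefficients are polynomials in the real matrix entries, and $s$ can be adjusted to match the action of the positive scalars. Apply this to $\sigma\otimes\det_\R^{-k}$ with $k=|\la|$. Then $\sigma\otimes\la$ occurs in the degree $k$ part of~\eqref{eq:tensor}. The restriction of $\sigma$ to $\Gamma_0$ is irreducible and determines $\sigma$, because $\Gamma_0$ generates $\GL_p(\F)$. By Proposition~\ref{prop:irr}(ii) and Lemma~\ref{lem:complete}, there is a completely irreducible representation with lowest part $(\sigma,\la)$.

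\smallskip
\emph{Exhaustion.} Let $\pi$ be completely irreducible with lowest part $(\sigma,\la)$, and put $M=M_\la$ and $k=|\la|$. By Proposition~\ref{prop:irr}(iii), it only remains to show that $\sigma$ is the restriction of a finite-dimensional representation of $\GL_p(\F)$.

The operators $\sigma(a(g))\otimes\la(\delta(g))$ span a weakly dense set of operators on $V_k$. Thus every bounded operator commuting with $\sigma$ is scalar. In particular there is $t\in\C$ with $\sigma(s)=s^t$ for all real $s\geq1$. We extend $\sigma$ to a representation of $\GL_p(\F)$ by setting $\sigma(a)=s^{-t}\sigma(sa)$ for $s$ large.

We claim that $\sigma$ is norm continuous. For a $p\times p$ matrix $x$ with $\|x\|<1$, let $D_x$ act by $x$ on the span of $e_1,\ldots,e_p$ and by $\frac12$ on its orthogonal complement $H'$ in $H$. Put $A_x=h_1\diag(1,D_x)h_1$, where $h_1$ is $h_u$ for the identity matrix $u$. Then
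$$a(A_x)=\cosh^2(1)+\sinh^2(1)\,x,$$
and $\delta(A_x)$ acts by $\frac12$ on $H'$. Let $I$ be an isometry of $H$ onto $H'$, and let $\eta$ be a unit vector in $\la(I)H_\la$. Proposition~\ref{prop:lowest} gives
$$Q_k\pi(A_x)(m\otimes\eta)=2^{-k}\,\sigma(a(A_x))m\otimes\eta\qquad(m\in M).$$
If $\frac12\leq r<1$ and $\|x\|,\|x'\|\leq r$, then $\|D_x^{\otimes j}-D_{x'}^{\otimes j}\|\leq jr^{j-1}\|x-x'\|$, and $jr^{j-1}$ is bounded in $j$. So $x\mapsto\pi(A_x)$ is norm continuous. Hence $\sigma$ is norm continuous on a non-empty open subset of $\GL_p(\F)$, which proves the claim.

The Lie algebra of $\GL_p(\F)$ therefore acts on $M$ by bounded operators, and so does the complexification $\mathfrak s$ of its derived algebra. The action of a compact real form of $\mathfrak s$ integrates to the corresponding simply connected compact group. By the Peter--Weyl theorem, $M$ contains a non-zero finite-dimensional $\mathfrak s$-invariant subspace. The centre of $\GL_p(\F)$ acts by scalars, and the neutral component has index at most two. So $M$ contains a non-zero finite-dimensional $\sigma$-invariant subspace, which is all of $M$ by irreducibility.
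\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
We may assume continuity by Theorem~\ref{thm:auto}, whose proof is independent. For $\Mob(E)$ we have $\Gamma_0=[1,\infty)$. As above, complete irreducibility forces $\sigma(a)=a^t$ on a one-dimensional space. The pair $(a^t,\la)$ is the lowest part of an irreducible subquotient of $R_{t-k}\otimes(\Lambda^2W_\C)^{\otimes k}$, where $k=|\la|$. We conclude by Proposition~\ref{prop:irr} and Lemma~\ref{lem:complete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isp}]
Let $T$ be a bounded operator on an infinite-dimensional space $M$ with no non-trivial closed invariant subspace. The semigroup $a\mapsto a^T$ is irreducible. So $R_T$ has an irreducible subquotient with lowest part $(a^T,\vide)$. By Proposition~\ref{prop:irr}(iii), it is not Naimark equivalent to any $\pi_{\la,t}$.

Conversely, let $\pi$ be irreducible but not completely irreducible, with lowest part $(\sigma,\la)$. By Lemma~\ref{lem:complete}, $M_\la$ is infinite-dimensional. The semigroup $u\mapsto\sigma(e^u)$ is weakly, hence strongly, continuous. Let $T$ be its generator and let $\zeta$ be a large real number. A closed subspace invariant under $(\zeta-T)\inv$ is invariant under all resolvents in a right half-plane, by analytic continuation. It is then invariant under the semigroup. Since $\sigma$ is irreducible, the bounded operator $(\zeta-T)\inv$ has no non-trivial closed invariant subspace.
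\end{proof}

\section{Self-representations}\label{sec:self}
In this section $G=\Mob(E)$. Representations are on real Pontryagin spaces and preserve the form. They are continuous by Theorem~\ref{thm:auto}. The Schur modules are real and absolutely irreducible, so the results of Sections~\ref{sec:prelim} and~\ref{sec:semi} that we need descend from the complexification.

\subsection{The operators attached to a representation}\label{sec:attach}
Let $(\pi,V)$ have index $q$. With respect to a $K$-invariant scalar product, the form is given by a bounded invertible operator commuting with $K$. Hence the isotypic components are mutually orthogonal for the form. For $\la\neq\vide$ the space $H_\la$ is infinite-dimensional, so the form on $M_\la\otimes H_\la$ has no positive direction. It follows that $V_0$ has index $q$, and that $V_{>0}=\bigoplus_{j>0}V_j$ is a Hilbert space for $-[\cdot,\cdot]$.

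By weak continuity, the adjoint of $\pi(A)$ is $\pi(A^\sharp)$, where $A^\sharp$ is the $B$-adjoint of $A$. In particular, the operators $\sigma_\la(a)$ are symmetric for the form.

We define closed invariant subspaces $V=V^0\supseteq V^1\supseteq\cdots$ such that $V^k$ has no component of degree below $k$. Given $V^k$, write its degree $k$ part as $\bigoplus_{|\la|=k}L_\la\otimes H_\la$. Let $V(\la)$ be the closed span of $\pi(G)(L_\la\otimes H_\la)$. Let $V^{k+1}$ be the orthogonal complement in $V^k$ of these spaces.

The space $V^{k+1}$ has no component of degree $k$. Being a closed subspace of $V_{>0}$, it is an orthogonal direct summand. The spaces $V(\la)$ with $|\la|=k$ are mutually orthogonal by Proposition~\ref{prop:lowest}. As $\bigcap_kV^k=0$, we obtain an orthogonal decomposition $V=\bigoplus_\la V(\la)$.

Let $T_\la$ be the generator of the semigroup $u\mapsto\sigma_\la(e^u)$ on $L_\la$. It is self-adjoint because the semigroup is symmetric. Proposition~\ref{prop:lowest}, applied to $V^{|\la|}$, gives~\eqref{eq:datum}, even with $g$ replaced by any $A\in\Gamma$.

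The family $(L_\la,T_\la)$ is canonically attached to $\pi$, and this construction respects orthogonal sums. By~\eqref{eq:datum} and~(P1), the family determines $\pi$ up to isometric isomorphism. It remains to find which families occur.

\subsection{The associated kernels}
Fix a partition $\la$ of $k$ and a Pontryagin space $L$, of index $0$ if $\la\neq\vide$. Fix also a \emph{bounded} self-adjoint operator $T$ on $L$. Put
$$\Phi(A)=a(A)^T\otimes\la(\delta(A))\qquad(A\in\Gamma).$$
Let $z,w$ lie in the open unit ball of $H$, and let $A=g_w\inv\theta_rg_z$ with $0<r\leq1$. Computing the upper left block of $A$ and the lower right block of $A\inv$, we get
$$a(A)=a_za_w(1-r\langle z,w\rangle),\qquad\delta(A)=r\,d_w\inv(1-rzw^*)\inv d_z\inv.$$
For $x\in L\otimes H_\la$, write $x_z=(a_z^{-T}\otimes\la(d_z))x$. Then
\begin{equation}\label{eq:beta}
\begin{split}
[\Phi(g_w\inv\theta_rg_z)x_z,\,y_w]&=r^k\big[\big((1-r\langle z,w\rangle)^T\otimes\la((1-rzw^*)\inv)\big)x,\,y\big]\\
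&=\sum_{j\geq0}r^{k+j}\,\beta_j(z^{\otimes j}\otimes x,\ w^{\otimes j}\otimes y).
\end{split}
\end{equation}
The last line defines $\beta_j$. Since
$$(1-rzw^*)\inv=1+\sum_{i\geq1}r^i\langle z,w\rangle^{i-1}zw^*,$$
each $\beta_j$ is given by a finite sum of polynomials in $T$ tensored with permutations of the factors $H$. It is thus a bounded symmetric $K$-invariant form on $\Sym^jH\otimes L\otimes H_\la$. The form $\beta_0$ is the given one.

\begin{lem}\label{lem:sign}
The forms $\beta_j$ with $j\geq1$ are all non-positive if and only if $T$ satisfies the inequalities in~(a), when $\la=\vide$, or the spectral condition in~(b), when $\la\neq\vide$.
\end{lem}

\begin{proof}
Let $\la=\vide$. Then $\beta_j$ is the tensor product of the scalar product of $\Sym^jH$ with
$$-\tfrac1{j!}\,\big[T(1-T)(2-T)\cdots(j-1-T)\,\cdot\,,\,\cdot\,\big].$$
The cases $j=1,2$ are exactly the inequalities in~(a). Conversely, these say that the form $[T\cdot,\cdot]$ is non-negative and that $1-T$ is a non-negative symmetric operator for it. Then so is every polynomial in $1-T$ with non-negative coefficients, and this gives $\beta_j\leq0$.

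Let now $\la\neq\vide$ and $\ell=\ell(\la)$. For the Hilbert structure $-[\cdot,\cdot]$ on $L$, the form $-\beta_1$ is represented by $J-T$. Here $J$ acts on $H\otimes H_\la\se H\otimes H^{\otimes k}$ as the sum of the transpositions of the first factor with each of the others. This is a Jucys--Murphy element. Its eigenvalues are the contents (column minus row) of the boxes that can be added to $\la$, see~\cite{OV}. The smallest of them is $-\ell$. So $\beta_1\leq0$ implies $T\leq-\ell$.

For the converse, the spectral theorem reduces us to a scalar $T=\tau\leq-\ell$. By density, we can work with $z,w\in\R^n$ and with $\eta,\eta'$ in the Schur module of $\R^n$, for $n$ large. Lemma~\ref{lem:gauss} with $X=rzw^*$ gives
$$c\,(1-r\langle z,w\rangle)^{-\ell}\big\langle\la((1-rzw^*)\inv)\eta,\eta'\big\rangle=\int\big\langle\la(\xi^*)\eta,\la(\xi^*)\eta'\big\rangle\,e^{r\langle\xi^*z,\,\xi^*w\rangle}\,d\gamma(\xi).$$
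The coefficient of each power of $r$ on the right is a kernel of positive type. The same is true of
\begin{equation}\label{eq:extra}
(1-r\langle z,w\rangle)^{\tau+\ell},
\end{equation}
and hence of the product of the two series. This proves $\beta_j\leq0$.
\end{proof}

\begin{rem}\label{rem:strict}
If $\la\neq\vide$ and $T=\tau<-\ell(\la)$, all coefficients of the binomial series~\eqref{eq:extra} are strictly positive. The proof then shows that $-\beta_j$ dominates a positive multiple of the standard scalar product, and so is equivalent to it. The same conclusion holds for $j\geq1$ when $\la=\vide$, $L=\R$ is positive and $0<T<1$.
\end{rem}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\pi$ be a representation. Use~(P2) to split $T_\la$ into bounded summands, and let $(L,T)$ be one of them. By~\eqref{eq:datum}, the left-hand side of~\eqref{eq:beta} equals
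$$\big[\pi(\theta_r)\pi(g_z)x_z,\ \pi(g_w)y_w\big]=\sum_jr^{j}\,\big[Q_j\pi(g_z)x_z,\ Q_j\pi(g_w)y_w\big].$$
The form is negative on $V_{>0}$, so $\beta_j\leq0$ for $j\geq1$. By Lemma~\ref{lem:sign}, each summand satisfies the required condition. Hence so does $T_\la$, and $(L_\la,T_\la)$ is a datum.

Conversely, consider a datum. By~(P2), it is an orthogonal sum of data concentrated at a single $\la$ and with a bounded operator. At most one of these has positive index. It therefore suffices to realise one such pair $(L,T)$.

Let $V^{(0)}=L\otimes H_\la$. For $j\geq1$, let $V^{(j)}$ be the separated completion of $\Sym^jH\otimes L\otimes H_\la$ for the non-positive form $\beta_j$. The orthogonal sum $V=\bigoplus_jV^{(j)}$ is a Pontryagin space with the same index as $L$. For $g\in G$ and $x\in L\otimes H_\la$, define $F(g,x)\in V$ by
$$F(g_z,x_z)=\sum_jz^{\otimes j}\otimes x,\qquad F(g_z\kappa,x)=F(g_z,\la(\kappa)x).$$
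We have $\Phi(\kappa g\kappa')=\la(\kappa)\Phi(g)\la(\kappa')$ for $\kappa,\kappa'\in K$. Thus~\eqref{eq:beta} with $r=1$ shows that the series converges and that
$$[F(g,x),F(h,y)]=[\Phi(h\inv g)x,y].$$
These vectors are total in $V$, as one sees by replacing $z$ with $\epsilon z$ and expanding in $\epsilon$. By~(P1), the formula $\pi(g)F(h,x)=F(gh,x)$ defines a representation by isometries. The group $K$ acts on $V^{(j)}$ in the natural way, so this space has degree $k+j$. The lowest component $V^{(0)}$ generates $V$, and the compression to it is $\Phi$. So the datum of $\pi$ is $(L,T)$. Together with Section~\ref{sec:attach}, this proves the bijection.

Finally let $q=1$. As $G$ is connected, $\pi(G)$ preserves each sheet of the hyperboloid. An isometric isomorphism between two Minkowski spaces can be multiplied by $-1$ so as to match given sheets. This gives the last assertion.
\end{proof}

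\begin{rem}
Let $q=1$. Suppose that $T_\vide$ has an eigenvector $m$ with $[m,m]>0$. Then the eigenvalue $t$ lies in $[0,1]$, and the datum splits off the line $\R m$. So $\pi$ is the sum of $\ro_t$ and an orthogonal representation, where $\ro_0$ is the trivial representation on $\R$.

Other data exist. For instance, let $L_\vide$ have a basis of isotropic vectors $m_1,m_2$ with $[m_1,m_2]=1$, and put $Tm_2=m_1$ and $Tm_1=0$. The corresponding self-representation fixes a point at infinity. It has an unbounded orbit with kernel $1+\log\cosh\dist$.
\end{rem}

\subsection{Compositions}
\begin{proof}[Proof of Theorem~\ref{thm:comp}]
By the above construction and Remark~\ref{rem:strict}, the space of $\ro_s$ is $\R\oplus H'$, where $H'\cong\bigoplus_{j\geq1}\Sym^jH$ as a representation of $K$. The extension of $\ro_s$ to $\Gamma$ consists of weak limits of isometries. So it takes its values in the analogous semigroup of $\R\oplus H'$. By weak continuity, the extension of $\pi=\ro_t\circ\ro_s$ is the composition of the two extensions.

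For $a\geq1$ we have $\diag(a,1)=a\,\theta_{1/a}$ as operators. Since $[\ro_s(A)o,o]=a(A)^s$ for all $A\in\Gamma$, where $o$ also denotes the base-point of the target, and since the orbit of $o$ is total, we get
\begin{equation}\label{eq:homog}
\ro_s(\diag(a,1))=a^s\,\ro_s(\theta_{1/a}).
\end{equation}
Write $\ro_s(\theta_{1/a})=\diag(1,D)$. Then $\|D\|\leq1/a$, so $a^sD$ is a contraction, and~\eqref{eq:homog} equals $\diag(a^s,1)\diag(1,a^sD)$. Apply $\ro_t$, and use~\eqref{eq:homog} for $\ro_t$:
$$\pi(\diag(a,1))=a^{st}\,\ro_t(\theta_{a^{-s}})\,\ro_t(\diag(1,a^sD))=a^{st}\,\pi(\theta_{1/a}).$$
Thus $\diag(a,1)$ acts in degree $j$ by $a^{st-j}$. In the datum of $\pi$, each $T_\la$ is therefore the scalar $st-|\la|$.

It remains to compute $\dim L_\la$. As a representation of $K$, the space of $\pi$ is
$$\Sym(H')\cong\Sym(H)\otimes\Sym\Big(\bigoplus_{j\geq2}\Sym^jH\Big).$$
In particular $L_\vide$ is a positive line, and $V(\vide)$ is $\ro_{st}$. If $\la\neq\vide$ and $L_\la\neq0$, then $st-|\la|\leq-\ell(\la)$ by~(b). This inequality is strict because $st$ is not an integer. By Remark~\ref{rem:strict}, the space of $\pi$ is also isomorphic under $K$ to
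$$\Sym(H)\otimes\bigoplus_\la L_\la\otimes H_\la.$$
All multiplicities are finite, so the factor $\Sym(H)$ can be cancelled by induction on the degree. This gives $\dim L_\la=m_\la$. Finally, $\pi$ is reducible since $m_{(2)}=1$.
\end{proof}

\section{Automatic continuity}
We follow the strategy of~\cite[\S6]{MP}, which rests on two properties of $K=\OO(H)$. First, every isometric action of $K$ has bounded orbits~\cite[p.~190]{RR}. Second, every homomorphism from $K$ to a separable topological group is continuous~\cite{Tsankov}.

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
Let $G=\Mob(E)$. The function $\log\max(\|\pi(\kappa)\|,\|\pi(\kappa)\inv\|)$ defines a left invariant pseudo-metric on $K$, and so is bounded. Hence $K$ acts isometrically for an equivalent norm on $V$. The isometry group of a separable Banach space is Polish, so the action of $K$ is continuous. As in Section~\ref{sec:prelim}, the union of the spaces $V^{K(n)}$ is then dense.

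Fix $n\geq2$ and an element $h\in G_n$ with $ho\neq o$. Consider the map
$$K_n^3\longrightarrow G_n,\qquad(\kappa,\kappa',\kappa'')\longmapsto\kappa\,h\inv\kappa'h\,\kappa''.$$
Its image consists of all $g\in G_n$ with $\dist(go,o)\leq2\dist(ho,o)$, which is a neighbourhood of the identity. It is a quotient map onto its image, by compactness, and its composition with $\pi$ is strongly continuous. So $\pi$ is strongly continuous on $G_n$. By the Cartan decomposition, $\pi$ is also bounded on bounded subsets of $G$.

Consider a sequence tending to the identity in $G$, and write it as $g_{z_i}\kappa_i$. Then $z_i\to0$ and $\kappa_i\to1$. It suffices to prove that $\pi(g_{z_i})x\to x$ for $x\in V^{K(n)}$. Write $z_i=\kappa_i'z_i'$ with $\kappa_i'\in K(n)$ and $z_i'$ in the span of $e_1,\ldots,e_{n+1}$. Then
$$\pi(g_{z_i})x-x=\pi(\kappa_i')\big(\pi(g_{z_i'})x-x\big).$$
This tends to zero because $g_{z_i'}$ tends to the identity in $G_{n+1}$.
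\end{proof}

\begin{thebibliography}{99}
\bibitem{Badea} C.~Badea, \emph{Quasinilpotent and quasidiagonal operators without invariant subspaces on real and complex Hilbert spaces}, arXiv:2612.11974.

\bibitem{BGKP} A.~Belton, D.~Guillot, A.~Khare and M.~Putinar, \emph{Distance preservers for Lobachevsky space}, arXiv:2608.22568.

\bibitem{Bognar} J.~Bogn\'ar, \emph{Indefinite inner product spaces}, Springer, 1974.

\bibitem{Duc19} B.~Duchesne, \emph{Representations of infinite dimension orthogonal groups of quadratic forms with finite index}, arXiv:1907.09803.

\bibitem{Duc23} B.~Duchesne, \emph{The Polish topology of the isometry group of the infinite dimensional hyperbolic space}, Groups Geom. Dyn. \textbf{17} (2023).

\bibitem{FH} J.~Faraut and K.~Harzallah, \emph{Distances hilbertiennes invariantes sur un espace homog\`ene}, Ann. Inst. Fourier \textbf{24} (1974), 171--217.

\bibitem{KV} M.~Kashiwara and M.~Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. \textbf{44} (1978), 1--47.

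\bibitem{Kir} A.~A.~Kirillov, \emph{Representations of the infinite-dimensional unitary group}, Dokl. Akad. Nauk SSSR \textbf{212} (1973), 288--290.

\bibitem{Langer} H.~Langer, \emph{Spectral functions of definitizable operators in Krein spaces}, Lecture Notes in Math. \textbf{948}, Springer, 1982, 1--46.

\bibitem{Manivel} L.~Manivel, \emph{Gaussian maps and plethysm}, in: Algebraic geometry (Catania, 1993/Barcelona, 1994), Dekker, 1998.

\bibitem{Monod} N.~Monod, \emph{Notes on functions of hyperbolic type}, arXiv:1807.04157.

\bibitem{MP} N.~Monod and P.~Py, \emph{Self-representations of the M\"obius group}, Ann. H. Lebesgue \textbf{2} (2019), 259--280; arXiv:1805.12479.

\bibitem{Neeb} K.-H.~Neeb, \emph{Unitary representations of unitary groups}, arXiv:1308.1500.

\bibitem{OV} A.~Okounkov and A.~Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. \textbf{2} (1996), 581--605.

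\bibitem{Ols} G.~I.~Olshanski, \emph{Unitary representations of the infinite-dimensional classical groups $U(p,\infty)$, $SO_0(p,\infty)$, $Sp(p,\infty)$ and the corresponding motion groups}, Funct. Anal. Appl. \textbf{12} (1978), 185--195.

\bibitem{RR} \'E.~Ricard and C.~Rosendal, \emph{On the algebraic structure of the unitary group}, Collect. Math. \textbf{58} (2007), 181--192.

\bibitem{Soergel} W.~Soergel, \emph{An irreducible not admissible Banach representation of $SL(2,\R)$}, Proc. Amer. Math. Soc. \textbf{104} (1988), 1322--1324.

\bibitem{Tao} T.~Tao, \emph{A motivated explanation of the negative solution to the invariant subspace problem}, arXiv:2612.21477.

\bibitem{Tsankov} T.~Tsankov, \emph{Automatic continuity for the unitary group}, Proc. Amer. Math. Soc. \textbf{141} (2013), 3673--3680.

\bibitem{WY} Z.~Wang and S.~Yang, \emph{Boundary kernel rigidity and infinite-dimensional complex hyperbolic representations}, arXiv:2609.23318.
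\end{thebibliography}

\end{document}
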